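\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\iy}{{\infty}}
\newcommand{\la}{{\lambda}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Sharp Constants with Exponential Weights]
{An Elementary Proof of the Asymptotics of Sharp Constants in
Markov--Bernstein--Nikolskii Type Inequalities with Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
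\keywords{Sharp constants, exponential weights, Mhaskar--Rakhmanov--Saff numbers,
entire functions of exponential type}
\subjclass[2010]{41A17, 41A10}

\begin{abstract}
We give a short proof of Ganzburg's theorem that the normalized sharp constants in
V.~A.~Markov type inequalities with an exponential weight converge to the sharp
Bernstein--Nikolskii constant for entire functions of exponential type. A product of
dilations of one fixed polynomial replaces the theory of weighted approximation used in
the original proof. The argument covers all $p\in(0,\iy]$, derivatives of all orders,
and a larger class of weights.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
In this paper we prove the main theorem of Ganzburg \cite{G2021} by using only
classical function theory.

\medskip\noindent
\textbf{Notation and Preliminaries.}
We write $\N:=\{1,2,\ldots\}$ and $\Z_+:=\N\cup\{0\}$. The complex polynomials of degree
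at most $n$ form the space $\PP_n$, and the entire functions of exponential type at most
$\sigma$ form the space $B_\sigma$. For $p\in(0,\iy]$ and a weight $W$ on
$\Omega\subseteq\R$, we put $\|F\|_{L_{p,W}(\Omega)}:=\|FW\|_{L_p(\Omega)}$. As usual,
$1/\iy:=0$. Locally uniform convergence always refers to compact subsets of $\CC$.

\begin{definition}\label{D1.1}
A weight $W=e^{-Q}$ on $I=(-c,c)$, $0<c\le\iy$, is \emph{admissible} if
\begin{enumerate}
\item[(a)] $Q\colon I\to\R$ is even and continuously differentiable, and $Q(0)=0$;
\item[(b)] $xQ'(x)$ is strictly increasing on $[0,c)$;
\item[(c)] $\int_0^x u^{-1}Q'(u)\,du$ is finite for $x\in(0,c)$ and tends to $\iy$ as
$x\to c-$.
\end{enumerate}
\end{definition}

In particular, $Q'>0$ on $(0,c)$. The weights in \cite{G2021} are those of the even
Levin--Lubinsky class $\F(C^2)$ (see \cite{LL2001}). This class is defined by (a), the
conditions
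\[
Q''>0\ \text{ on }(0,c),\qquad Q(c-)=\iy,\qquad
\Lambda:=\inf_{0<x<c}T(x)>1,\quad\text{where } T(x):=\frac{xQ'(x)}{Q(x)},
\]
and two regularity conditions that we never use: $T(x)\le CT(y)$ for $0<x\le y<c$, and
$QQ''\le C(Q')^2$ on $(0,c)$.

Every $W\in\F(C^2)$ is admissible. Indeed, (b) holds because $Q'(0)=0$ and $Q''>0$.
Next, $x^{-\Lambda}Q(x)$ is nondecreasing on $(0,c)$, so $Q(x)=O(x^\Lambda)$ as $x\to0+$.
Together with $Q(c-)=\iy$, this monotonicity also gives $Q(x)/x\to\iy$ as $x\to c-$.
Now (c) follows from $\int_0^xu^{-1}Q'(u)\,du=Q(x)/x+\int_0^xu^{-2}Q(u)\,du$.

From now on $W$ is admissible. The function
\begin{equation}\label{E1.1}
\nu(s):=\frac2\pi\int_0^1\frac{sxQ'(sx)}{\sqrt{1-x^2}}\,dx
=\frac2\pi\int_0^s\frac{uQ'(u)}{\sqrt{s^2-u^2}}\,du,\qquad 0<s<c,
\end{equation}
is continuous and strictly increasing, and $\nu(0+)=0$. Keeping only $x\in[1/2,1]$ in the
first integral, we see that $\pi\nu(s)$ is at least $Q(s)-Q(s/2)$ and at least
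$(s/2)Q'(s/2)$. By (c), the first bound tends to $\iy$ as $s\to c-$ if $c<\iy$, and the
second one does so if $c=\iy$. Hence the equation $\nu(a_t)=t$ defines the
\emph{Mhaskar--Rakhmanov--Saff number} $a_t$ for every real $t>0$, and $a_t$ increases
from $0$ to $c$. Following \cite{G2008,G2021}, we set
\begin{equation}\label{E1.2}
b_n:=\frac2\pi\int_0^1\frac{Q'(a_nx)\sqrt{1-x^2}}{x}\,dx+\frac n{a_n},\qquad n\in\N.
\end{equation}
Then
\begin{equation}\label{E1.3}
a_nb_n\ge n,\qquad \lim_{n\to\iy}b_n=\iy.
\end{equation}
The limit holds because $b_n\ge n/c$ if $c<\iy$, and
$b_n\ge\pi^{-1}\int_0^{a_n/2}u^{-1}Q'(u)\,du$ if $c=\iy$.

\medskip\noindent
\textbf{V. A. Markov--Bernstein--Nikolskii Type Inequalities.}
For $p\in(0,\iy]$, $N\in\Z_+$, and $n\in\N$, the sharp constants in question are
\begin{align*}
M_{p,N,n}(W)&:=b_n^{-N-1/p}\sup_{P\in\PP_n\setminus\{0\}}
\frac{|P^{(N)}(0)|}{\|P\|_{L_{p,W}(I)}},\\
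M^*_{p,N,n}(W)&:=b_n^{-N-1/p}\sup_{P\in\PP_n\setminus\{0\}}
\frac{|P^{(N)}(0)|}{\|P\|_{L_{p,W}([-a_n,a_n])}},\\
E_{p,N}&:=\sup_{f\in(B_1\cap L_p(\R))\setminus\{0\}}
\frac{\|f^{(N)}\|_{L_\iy(\R)}}{\|f\|_{L_p(\R)}}.
\end{align*}

Levin and Lubinsky \cite{LL2015} identified $E_{p,0}$ as a limit of polynomial constants.
The constant $E_{p,N}$ was obtained as a limit for trigonometric polynomials by Ganzburg
and Tikhonov \cite{GT2017}, and for nonweighted algebraic polynomials by Ganzburg
\cite{G2017}. More history can be found in Gorbachev's survey \cite{Go}.

Exponential weights were treated in \cite{G2021}, and the proof given there is the only
one we know. It rests on two theorems from the memoir \cite{G2008}: a rate of weighted
polynomial approximation of functions from $B_\sigma$ (Theorem 2.2.1) and a weighted
coefficient estimate (Theorem 2.3.2). It also needs estimates of $b_n$ from
\cite{G2008} and the weighted Markov inequality \cite[Corollary 10.2]{LL2001}.

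\medskip\noindent
\textbf{Main Results and Remarks.}
For $W\in\F(C^2)$, the following statement is \cite[Theorem 1.2]{G2021}.

\begin{theorem}\label{T1.2}
Let $W$ be an admissible weight, for example any weight from $\F(C^2)$. Then for all
$N\in\Z_+$ and $p\in(0,\iy]$,
\[
\lim_{n\to\iy}M_{p,N,n}(W)=\lim_{n\to\iy}M^*_{p,N,n}(W)=E_{p,N}.
\]
\end{theorem}

The known values of $E_{\iy,N}$ and $E_{2,N}$ (see \cite[Sect.~1]{GT2017}) make two cases
explicit.

\begin{corollary}\label{C1.3}
Both limits in Theorem \ref{T1.2} equal $1$ for $p=\iy$ and $(\pi(2N+1))^{-1/2}$ for
$p=2$.
\end{corollary}

\begin{remark}\label{R1.4}
Our proof uses no result from \cite{G2008,G2021,LL2001}. Its main step is Lemma
\ref{L2.2}: we multiply the dilations $S(x/a_{jd})$, $1\le j\le n/d$, of a fixed
polynomial $S$ of degree $d$. One Riemann sum shows that the product is bounded by $1/W$,
and another shows that after rescaling it converges to an exponential. No rate of
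convergence is needed, and none is obtained.

Besides the theorems of Montel and Hurwitz and basic properties of subharmonic functions,
we quote only two textbook facts \cite[Sects.~6.7 and 6.8]{B1954}.
\begin{enumerate}
\item[(i)] (Plancherel--P\'olya) Every $f\in B_\sigma\cap L_p(\R)$, $p>0$, is bounded on $\R$.
\item[(ii)] (Paley--Wiener) Every $h\in B_\sigma\cap L_2(\R)$ has the form
$h(z)=\int_{-1}^1e^{i\sigma tz}\varphi(t)\,dt$ with $\varphi\in L_2([-1,1])$.
\end{enumerate}
\end{remark}

\begin{remark}\label{R1.5}
Several ingredients are borrowed. The outline of Section \ref{S3}, with approximation for
the lower bound and compactness for the upper bound, is that of \cite{G2017,G2021}.
Lemma \ref{L2.1} is a special case of the formulas of Buyarov and Rakhmanov \cite{BR1999}
for an external field and its equilibrium measure; we verify it by direct integration.
Lemma \ref{L2.4} is an $L_p$ form of the standard majorization of a weighted polynomial
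by a potential (cf.\ \cite{MS1985,LL2001}). Products of Chebyshev-type factors are a known
device as well; see \cite{AI2026} for a recent use in weighted approximation with a
different aim. What we add is the particular product of Lemma \ref{L2.2} and the
observation that it suffices for the sharp lower bound.
\end{remark}

\begin{remark}\label{R1.6}
The weight $1/\cosh x$ on $\R$ is admissible, but it is not in $\F(C^2)$ because
$\Lambda=1$. So Theorem \ref{T1.2} is strictly more general than
\cite[Theorem 1.2]{G2021}.
\end{remark}

Four lemmas are proved in Section \ref{S2}, and Theorem \ref{T1.2} is deduced from them
in Section \ref{S3}.

\section{Properties of Weights, Entire Functions, and Polynomials}\label{S2}
\noindent
We work with the rescaled weights
\[
W_n(x):=W(x/b_n)\ \text{ if } x/b_n\in I,\qquad W_n(x):=0\ \text{ for all other } x\in\R,
\]
and we put $A_n:=a_nb_n$. By \eqref{E1.3},
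\begin{equation}\label{E2.1}
A_n\ge n,\qquad W_n\to1\ \text{ uniformly on bounded intervals.}
\end{equation}

Let $G$ be the Green function of the complement of $[-1,1]$, that is,
\[
G(z):=\log(1/|w|),\qquad\text{where } z=(w+1/w)/2,\quad 0<|w|\le1.
\]
It is even and continuous on $\CC$, and harmonic off $[-1,1]$. It vanishes on $[-1,1]$,
and $G(x)=\arccosh x$ for $x\ge1$. The triangle inequality gives
$\sinh G(z)\le|z|\le\cosh G(z)$, whence
\begin{equation}\label{E2.2}
0\le G(z)\le|z|,\qquad |z|\le e^{G(z)}\le1+2|z|,\qquad z\in\CC.
\end{equation}

First we express $Q$ and $b_n$ through the numbers $a_t$.

\begin{lemma}\label{L2.1}
For $x\in I$ and $n\in\N$,
\begin{equation}\label{E2.3}
Q(x)=\int_0^\iy G(x/a_t)\,dt,\qquad b_n=\int_0^n\frac{dt}{a_t}.
\end{equation}
\end{lemma}

\begin{proof}
All integrands below are nonnegative, so the order of integration can be changed. Note
that $a_t<s$ if and only if $t<\nu(s)$. We may assume that $x>0$. Since
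$G(x/a)=\int_a^x xs^{-1}(x^2-s^2)^{-1/2}\,ds$ for $0<a<x$, formula \eqref{E1.1} yields
\begin{align*}
\int_0^\iy G(x/a_t)\,dt&=\int_0^x\frac{x\,\nu(s)\,ds}{s\sqrt{x^2-s^2}}\\
&=\frac2\pi\int_0^xQ'(u)\int_u^x\frac{xu\,ds}{s\sqrt{(x^2-s^2)(s^2-u^2)}}\,du=Q(x).
\end{align*}
Here the substitution $v=s^{-2}$ turns the inner integral into
\[
\frac12\int_{x^{-2}}^{u^{-2}}\frac{dv}{\sqrt{(v-x^{-2})(u^{-2}-v)}}=\frac\pi2.
\]
In the same way, $1/a_t-1/a_n=\int_{a_t}^{a_n}s^{-2}\,ds$ gives
\begin{align*}
\int_0^n\frac{dt}{a_t}-\frac n{a_n}=\int_0^{a_n}\frac{\nu(s)}{s^2}\,ds
&=\frac2\pi\int_0^{a_n}uQ'(u)\int_u^{a_n}\frac{ds}{s^2\sqrt{s^2-u^2}}\,du\\
&=\frac2\pi\int_0^{a_n}Q'(u)\frac{\sqrt{a_n^2-u^2}}{a_nu}\,du.
\end{align*}
With $u=a_nx$, the last expression becomes the first term in \eqref{E1.2}.
\end{proof}

The next lemma contains the main construction.

\begin{lemma}\label{L2.2}
Let $m\in\N$ be even and let $\tau:=m/(m+1)$. There are $R_n\in\PP_n$, $n\in\N$, such
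that $|R_n|W_n\le1$ on $\R$ and $R_n(z)\to e^{i\tau z}$ locally uniformly.
\end{lemma}

\begin{proof}
Put $d:=m+1$. Since $m$ is even, $\cos m\theta$ and $\sin(m\pm1)\theta$ are polynomials
in $\sin\theta$ of degree at most $d$. Hence the formula
\[
S(\sin\theta)=\cos m\theta+i\cos\theta\,\sin m\theta
\]
defines $S\in\PP_d$ with $S(0)=1$, $S'(0)=im$, and $|S|\le1$ on $[-1,1]$. The maximum
principle for the polynomial $w^dS((w+1/w)/2)$ in the unit disk gives Bernstein's
estimate $|S(z)|\le e^{dG(z)}$. We set $R_n:=1$ for $n<d$, and
\[
R_n(z):=\prod_{1\le j\le n/d}S(\la_jz),\qquad \la_j=\la_{j,n}:=\frac1{a_{jd}\,b_n},
\qquad n\ge d.
\]
Clearly $R_n\in\PP_n$. For $x\in I$, the function $G(x/a_t)$ is nonincreasing in $t$. So
by the first formula in \eqref{E2.3},
\[
\log|R_n(b_nx)|\le d\sum_{1\le j\le n/d}G(x/a_{jd})\le\int_0^\iy G(x/a_t)\,dt=Q(x),
\]
which means that $|R_n|W_n\le1$. Since $1/a_t$ also decreases, the second formula in
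\eqref{E2.3} gives
\[
b_n-b_d=\int_d^n\frac{dt}{a_t}\le d\sum_{1\le j\le n/d}\frac1{a_{jd}}
\le\int_0^n\frac{dt}{a_t}=b_n.
\]
As $b_n\to\iy$, we obtain $\sum_j\la_j\to1/d$ and $\max_j\la_j=1/(a_db_n)\to0$. Thus
$\sum_j\la_j^2\to0$. Finally, $\log S(\zeta)=im\zeta+O(|\zeta|^2)$ near $\zeta=0$.
Therefore, uniformly on each disk,
\[
R_n(z)=\exp\Bigl(imz\sum_j\la_j+O\Bigl(\sum_j\la_j^2\Bigr)\Bigr)\to e^{imz/d}.\qedhere
\]
\end{proof}

We pass from the exponential to other entire functions by averaging dilations of $R_n$.
Decay on the real axis is then gained by dividing out a few zeros.

\begin{lemma}\label{L2.3}
Let $\tau$ be as in Lemma \ref{L2.2}, let $p\in(0,\iy]$, and let $k>1/p$ be an integer.
If $g\in B_\tau\setminus\{0\}$ and $x^kg(x)\in L_2(\R)$, then there are $F_n\in\PP_n$,
defined for all large $n$, such that $F_n\to g$ locally uniformly and
\begin{equation}\label{E2.4}
\lim_{n\to\iy}\|F_n\|_{L_{p,W_n}(\R)}=\|g\|_{L_p(\R)}.
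\end{equation}
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $z^kg(z)=\int_{-1}^1e^{i\tau tz}\varphi(t)\,dt$ with
$K:=\int_{-1}^1|\varphi(t)|\,dt<\iy$. By Lemma \ref{L2.2}, the polynomials
\[
H_n(z):=\int_{-1}^1R_n(tz)\varphi(t)\,dt\in\PP_n
\]
converge to $z^kg(z)$ locally uniformly. They satisfy $|H_n|W_n\le K$ on $\R$, because
$W_n(x)\le W_n(tx)$ for $|t|\le1$.

By Hurwitz's theorem, for large $n$ we can factor
\[
H_n(z)=(z-z_{n,1})\cdots(z-z_{n,k})F_n(z),\qquad F_n\in\PP_n,\qquad
\max_j|z_{n,j}|\to0.
\]
Then $F_n\to g$ uniformly on every circle centered at $0$, and hence inside it. In view of
\eqref{E2.1}, $F_nW_n\to g$ uniformly on bounded intervals. Moreover, as soon as
$\max_j|z_{n,j}|\le1/2$,
\[
|F_n(x)|W_n(x)\le2^kK|x|^{-k},\qquad x\in\R,\quad |x|\ge1,
\]
and the limit $g$ obeys the same bound. Since $k>1/p$, the $L_p$-quasinorm of this
majorant over $|x|\ge L$ tends to $0$ as $L\to\iy$, also for $p=\iy$. This proves
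\eqref{E2.4}.
\end{proof}

Our last lemma provides the compactness needed for the upper bound.

\begin{lemma}\label{L2.4}
Let $p\in(0,\iy]$ and $n\in\N$. If $F\in\PP_n$ and $\|F\|_{L_{p,W_n}([-A_n,A_n])}=1$, then
\begin{equation}\label{E2.5}
|F(z)|\le2^{1/p}(3+2|z|)^{2/p}e^{|z|+1},\qquad z\in\CC.
\end{equation}
\end{lemma}

\begin{proof}
Write $A:=A_n$ and
\[
U(z):=\int_0^nG\Bigl(\frac z{a_tb_n}\Bigr)\,dt.
\]
By \eqref{E2.2} and \eqref{E2.3}, the integrand is dominated by $|z|/(a_tb_n)$, whose
integral is $|z|$. So $U$ is continuous on $\CC$ and harmonic off $[-A,A]$, and
\begin{equation}\label{E2.6}
n\log(|z|/A)\le U(z)\le|z|.
\end{equation}
Also $e^{-U}=W_n$ on $[-A,A]$ by \eqref{E2.3}, since $G(x/(a_tb_n))=0$ for $|x|\le A$ and
$t\ge n$.

Let $z=A(w+1/w)/2$ and $u(w):=\log|F(z)|-U(z)$. The function $u$ is subharmonic for
$0<|w|<1$, and it is bounded above by \eqref{E2.6}. Hence it extends to a subharmonic
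function in the unit disk. The function $e^u$ is continuous for $0<|w|\le1$, and it equals
$|F(A\cos\theta)|W_n(A\cos\theta)$ at $w=e^{i\theta}$. If $p=\iy$, then $u\le0$ by the
maximum principle, so $|F(z)|\le e^{U(z)}\le e^{|z|}$, as required.

Let $p<\iy$. The function $v(w):=|1-w^2|e^{pu(w)}$ is subharmonic, because its logarithm
is. The substitution $x=A\cos\theta$ shows that
$\int_0^{2\pi}v(e^{i\theta})\,d\theta=4/A$. For $0<r:=|w|<1$, we majorize $v$ by its
Poisson integral and get
\[
2|\im w|\,e^{pu(w)}\le v(w)\le\frac{1+r}{1-r}\cdot\frac2{\pi A}\le\frac8{\pi A(1-r^2)},
\]
where the first inequality follows from $|1-w^2|^2=(1-r^2)^2+4(\im w)^2$. Since
$|\im z|=A(1-r^2)|\im w|/(2r^2)$, this implies $|\im z|\,e^{pu(w)}\le r^{-2}$. Next,
$1/r=e^{G(z/A)}\le1+2|z|$, because $A\ge1$. Together with \eqref{E2.6} this gives
\begin{equation}\label{E2.7}
|\im z|\,|F(z)|^p\le(1+2|z|)^2e^{p|z|},\qquad z\in\CC
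\end{equation}
(for real $z$ the inequality is trivial).

A standard device removes the factor $|\im z|$. Fix $z\in\CC$ and put $\rho:=|z|+1$. On
the circle $|\zeta|=\rho$ we have $|\rho^2-\zeta^2|=2\rho|\im\zeta|$. By \eqref{E2.7} and
the maximum principle for the subharmonic function $|\rho^2-\zeta^2|\,|F(\zeta)|^p$,
\[
\rho|F(z)|^p\le|\rho^2-z^2|\,|F(z)|^p\le2\rho(1+2\rho)^2e^{p\rho},
\]
which is \eqref{E2.5}.
\end{proof}

\section{Proof of Theorem \ref{T1.2}}\label{S3}
\noindent
We abbreviate $M_n:=M_{p,N,n}(W)$ and $M_n^*:=M_{p,N,n}^*(W)$. The substitution
$P(x)=F(b_nx)$ gives
\begin{equation}\label{E3.1}
M_n=\sup_{F\in\PP_n\setminus\{0\}}\frac{|F^{(N)}(0)|}{\|F\|_{L_{p,W_n}(\R)}}
\le\sup_{F\in\PP_n\setminus\{0\}}\frac{|F^{(N)}(0)|}{\|F\|_{L_{p,W_n}([-A_n,A_n])}}=M_n^*.
\end{equation}

We begin with the lower bound
\begin{equation}\label{E3.2}
\liminf_{n\to\iy}M_n\ge E_{p,N}.
\end{equation}
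Let $f\in(B_1\cap L_p(\R))\setminus\{0\}$, and fix an integer $k>1/p$. For even $m\in\N$,
set
\[
\tau:=\frac m{m+1},\qquad\delta:=\frac{\tau-\tau^2}{k+1},\qquad
g_m(z):=f(\tau^2z)\Bigl(\frac{\sin\delta z}{\delta z}\Bigr)^{k+1}.
\]
Then $g_m\in B_\tau\setminus\{0\}$ and
$\|g_m\|_{L_p(\R)}\le\tau^{-2/p}\|f\|_{L_p(\R)}$. By the Plancherel--P\'olya theorem, $f$
is bounded on $\R$, so $x^kg_m(x)\in L_2(\R)$. We insert into \eqref{E3.1} the polynomials
that Lemma \ref{L2.3} provides for $g_m$. Locally uniform convergence implies convergence
of derivatives, and therefore
\[
\liminf_{n\to\iy}M_n\ge\frac{|g_m^{(N)}(0)|}{\|g_m\|_{L_p(\R)}}
\ge\tau^{2/p}\,\frac{|g_m^{(N)}(0)|}{\|f\|_{L_p(\R)}}.
\]
As $m\to\iy$, we have $\tau\to1$ and $g_m\to f$ locally uniformly, so the right-hand side
tends to $|f^{(N)}(0)|/\|f\|_{L_p(\R)}$. Applying this to every real translate of every
$f$, we obtain \eqref{E3.2}.

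It remains to prove the upper bound
\begin{equation}\label{E3.3}
\limsup_{n\to\iy}M_n^*\le E_{p,N}.
\end{equation}
Since $\PP_n$ is finite-dimensional, there are $F_n\in\PP_n$ with
\[
\|F_n\|_{L_{p,W_n}([-A_n,A_n])}=1,\qquad |F_n^{(N)}(0)|=M_n^*.
\]
By Lemma \ref{L2.4} and Montel's theorem, we can choose a subsequence $\{n_l\}$ such that
$M_{n_l}^*\to\limsup_{n\to\iy}M_n^*$ and $F_{n_l}$ converges locally uniformly to an
entire function $f_0$. This function satisfies \eqref{E2.5}, so $f_0\in B_1$. By
\eqref{E2.1}, for every $L>0$,
\[
\|f_0\|_{L_p([-L,L])}=\lim_{l\to\iy}\|F_{n_l}W_{n_l}\|_{L_p([-L,L])}\le1.
\]
Hence $\|f_0\|_{L_p(\R)}\le1$, and
\[
\limsup_{n\to\iy}M_n^*=|f_0^{(N)}(0)|\le E_{p,N}.
\]
This is \eqref{E3.3}. The theorem follows from \eqref{E3.1}, \eqref{E3.2}, and
\eqref{E3.3}.\hfill$\Box$

\end{document}
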